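# The Loebl–Komlós–Sós conjecture and its skew version for trees of polynomially bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $c>0$ such that every graph in which at least half of the vertices have degree at least $k$ contains every $k$-edge tree of maximum degree at most $k^c$. The host graph may be arbitrarily sparse, and there is no error term. More generally, if the smaller colour class of such a tree has $t=\Omega(k)$ vertices, then any proportion of vertices of degree at least $k$ exceeding $(t-1)/(k+1)$ suffices for large $k$, with $c$ depending on the implied constant. This proportion is best possible, and it proves the skew conjecture of Klimošová, Piguet and Rozhoň for these trees.

## 1. Introduction

Call a vertex *large* if its degree is at least $k$. The Loebl–Komlós–Sós (LKS) conjecture [4] states that an $n$-vertex graph with at least $n/2$ large vertices contains every tree with $k$ edges. Following a question of Simonovits, Klimošová, Piguet and Rozhoň [7] made the stronger *skew conjecture*: $qn$ large vertices force every tree with at most $k$ edges that has a colour class of size at most $q(k+1)$.

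The best previous results are the following.

- **LKS, exact.** Cooley [3] and Hladký and Piguet [6], extending work of Zhao [16], proved it for large dense hosts, that is, for $n=O(k)$. For arbitrary hosts it was known for special trees, such as paths [1], trees of diameter at most five and certain caterpillars [11].
- **LKS, approximate.** Hladký, Komlós, Piguet, Simonovits, Stein and Szemerédi [5] proved that $(1/2+\varepsilon)n$ vertices of degree at least $(1+\varepsilon)k$ force all $k$-edge trees when $k$ is large.
- **The skew conjecture.** It was known for paths and for trees of diameter at most five (see [7]). Approximate versions were proved for dense hosts in [7], and for bounded-degree trees in arbitrary hosts by Pokrovskiy [12].

The Erdős–Sós conjecture was proved in 2026 (see [14]), but that theorem does not apply here. A graph satisfying the LKS hypothesis need not have a subgraph of average degree much above $3k/4$.

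**Theorem 1.** *For every $\rho>0$ there are $c>0$ and $k_0$ such that the following holds for $k\ge k_0$. Let $T$ be a $k$-edge tree with $\Delta(T)\le k^c$ whose smaller colour class has $t\ge\rho k$ vertices. Then every $n$-vertex graph with more than*
$$\frac{t-1}{k+1}\,n$$
*vertices of degree at least $k$ contains $T$.*

The bound is sharp for every tree with a matching of size $t$. To see this, join $K_{t-1}$ completely to an independent set of size $k+2-t$, and take disjoint copies. Such trees exist for every $t$: take a path on $2t$ vertices and attach the remaining vertices as leaves, evenly, to one colour class. Since $t\ge k/\Delta(T)$, Theorem 1 covers all sufficiently large trees of bounded degree.

**Corollary 2.** *For every $q\in(0,1/2]$ there is $c>0$ such that, for all $n,k\ge1$, every $n$-vertex graph with at least $qn$ large vertices contains every tree with at most $k$ edges, maximum degree at most $k^c$, and a colour class of size at most $q(k+1)$. In particular, for an absolute constant $c>0$, the LKS conjecture holds for all trees of maximum degree at most $k^c$.*

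To our knowledge, the LKS statement is new even for trees of maximum degree three, and the skew statement is new even for dense hosts. A random labelled tree has maximum degree $O(\log k)$ with high probability [10], so the LKS conjecture holds for almost all trees. Our constant $c$ is very small, and we do not settle either conjecture for trees of larger maximum degree.

**Method.** We follow the strategy by which Pokrovskiy, Versteegen and Williams [13] proved the conjecture of Havet, Reed, Stein and Wood for large bounded-degree trees. Hyperstability reduces a sparse $T$-free graph to a dense near-extremal piece. This piece is enlarged by its periphery. Then any short escape route from it lets a branch of $T$ be embedded elsewhere.

Their implementation needs minimum degree above $k/2$, and it rests on the hyperstability theorem of [12], which needs bounded $\Delta(T)$. We have neither assumption. In Section 3 we prove a form of hyperstability for $\Delta(T)\le k^c$. In Section 6 we replace minimum degree by minimality with respect to a cost function, which ensures that escape routes are not dead ends. Sections 4 and 5 contain the dense arguments.

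## 2. Preliminaries

In Sections 3–6, $T$ is as in Theorem 1, with colour classes $X,Y$, where $|X|=t\le|Y|$. Put
$$\Delta=\Delta(T),\qquad r=\frac{t-1}{k+1},\qquad p=\frac{t}{k+1},$$
so that $\rho/2\le r<p\le1/2$. The exponent $c\le1/100$ is chosen sufficiently small after all other constants, and then $k$ is taken sufficiently large. Constants in $O(\cdot)$ depend only on $\rho$. In a rooted tree, $T(v)$ is the subtree formed by $v$ and its descendants.

We use two facts repeatedly. First, leaves of $T$ whose neighbours are mapped to large vertices can be added greedily at the end of an embedding. Second, in a properly 2-coloured rooted forest, the number of vertices of one colour that have a child is at most the number of vertices of the other colour.

**Proof of Corollary 2 from Theorem 1.** By decreasing $c$ we may assume that $k$ is large, since the statement is trivial when $k^c<2$.

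We may also assume that $T$ has exactly $k$ edges. Otherwise, extend a leaf by a path until the tree has $k$ edges or the given class has $\lfloor q(k+1)\rfloor$ vertices. Then repeatedly attach a leaf to a vertex of least degree in that class. No degree is raised above $2/q+1$.

Let $X$ be the smaller class, $Y$ the other class, and $t=|X|\le q(k+1)$. If $t\ge qk/10$, apply Theorem 1. Otherwise, note that a uniformly random set of large vertices sends at least $qkn/4$ edges to its complement in expectation. Hence the host has a bipartite subgraph of minimum degree at least $qk/4$, one side of which consists of large vertices. The tree obtained by deleting the leaves in $Y$ has at most $2t<qk/5$ vertices. Embed it greedily with $X$ on the side of large vertices, and add the leaves. ∎

**Lemma 3.** *The vertices of a rooted $k$-edge tree can be ordered, parents before children, so that every initial segment has at most $\lambda:=1+\log_2(k+1)$ vertices with a child outside the segment.*

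**Proof.** Use depth-first order, always visiting a child with the largest subtree last. Suppose a segment ends at $w$ and contains a vertex $v\ne w$ with a child outside it. Then $v$ is an ancestor of $w$, and the child of $v$ leading to $w$ is not visited last. The subtree of that child has at most $|T(v)|/2$ vertices. So there are at most $\log_2(k+1)$ such vertices $v$. ∎

## 3. Hyperstability for polynomial degrees

The first lemma uses a pruning argument in the spirit of [15].

**Lemma 4.** *Let $0<\varepsilon<1\le\Lambda$ and $C=8\Lambda/\varepsilon$. Let $G$ be a nonempty graph of maximum degree at most $\Lambda k$ in which every set $S$ of at most $Ck$ vertices sends at least $\varepsilon k|S|$ edges to its complement. Then $T\subseteq G$.*

**Proof.** Write $V=V(G)$. Call $W\subseteq V$ *settled* if every $S\subseteq V\setminus W$ with $|S|\le Ck/2$ sends at least $\varepsilon k|S|/2$ edges to $V\setminus(W\cup S)$. In that case $G-W$ has minimum degree at least $\varepsilon k/2$.

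*Pruning.* While embedding $T$, we grow a set $W$, starting from the settled set $\emptyset$. Each step adds either one used vertex or a set $S$ that witnesses that $W$ is not settled. At all times, therefore,
$$e(W,V\setminus W)\le\Lambda k(k+1)+\varepsilon k|W|/2.$$
If $|W|\le Ck$, the hypothesis now gives $|W|\le2\Lambda(k+1)/\varepsilon\le Ck/2$. Each step adds at most $Ck/2$ vertices, so $|W|\le Ck/2$ throughout. In particular, we can always enlarge $W$ to a settled set containing all used vertices.

*Leaving the pruned set.* Let $W\subseteq W'$ be settled sets arising in this way. Put $P_0=V\setminus W'$, and let $P_{i+1}$ consist of the vertices of $V\setminus W$ with at least $\varepsilon k/4$ neighbours in $P_i$. Then $P_0\subseteq P_1\subseteq\cdots$. For $S_i=V\setminus(W\cup P_i)$ we have
$$\varepsilon k|S_i|/2\le e(S_i,P_i)\le\Lambda k|S_i\setminus S_{i+1}|+\varepsilon k|S_i|/4.$$
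Thus $|S_{i+1}|\le(1-\varepsilon/(4\Lambda))|S_i|$. Once $|S_i|\le\varepsilon k/4$, we have $S_{i+1}=\emptyset$. Hence $P_m=V\setminus W$ for some $m=m(\varepsilon,\Lambda)\ge1$.

*Embedding.* Root $T$, order it by Lemma 3, and put $b=\lfloor\varepsilon k/20\rfloor$. An embedded vertex is *active* if it has an unembedded child. Embed the root anywhere and proceed in rounds. At the start of each round, $W$ is settled, all active vertices are mapped outside $W$, and at most $b$ used vertices lie outside $W$. A round has three steps.

1. Embed the next $b$ unembedded vertices, or all that remain, greedily in $G-W$.
2. Enlarge $W$ to a settled set $W'$ containing all used vertices.
3. For $i=1,\dots,m$, embed greedily into $P_{m-i}$ the vertices at distance $i$ from the subtree embedded by the end of step 1. Then replace $W$ by $W'$.

Provided step 3 embeds at most $b$ vertices, all greedy choices are possible, because at most $3b<\varepsilon k/4$ vertices outside $W$ are used. The conditions for the next round then hold.

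Let $a_j$ be the number of vertices embedded in step 3 of round $j$, with $a_0=1$. At most $a_j$ vertices are active after round $j$. By Lemma 3, step 1 creates at most $\lambda$ new active vertices. So $a_{j+1}\le2\Delta^m(a_j+\lambda)$, and hence $a_j\le\lambda(4\Delta^m)^j$. There are at most $30/\varepsilon$ rounds, so $a_j\le b$ if $c$ is small enough. ∎

To deal with vertices of very high degree, we borrow the degree gap and the iterated "shadows" of [5].

**Lemma 5.** *For every $\varepsilon\in(0,1)$ there is $C$ with the following property. Let $G$ be a $T$-free graph on $n$ vertices and let $L\subseteq V(G)$. Suppose each $v\in L$ has a designated set of between $0.9k$ and $k$ neighbours, its out-neighbours, and every edge joins a vertex of $L$ to one of its out-neighbours. Then one can delete at most $\varepsilon kn$ edges so that every component has at most $Ck$ vertices.*

**Proof.** Put $\delta=\varepsilon^2/10^4$ and fix an even integer $m>2/\delta$. Take constants $100/\varepsilon\le\Lambda_0\ll\Lambda_1\ll\dots\ll\Lambda_J$, where $J=\lceil1000/\varepsilon\rceil$. The degree sum is at most $2kn$. So for some consecutive terms $\Lambda\ll\Lambda'$, the vertices with degree in $(\Lambda k,\Lambda'k]$ have total degree at most $\varepsilon kn/500$. Call these vertices *medium*, those of smaller degree *low*, and the others *huge*. At most $\varepsilon n/50$ vertices are not low, and at most $2n/\Lambda'$ are huge.

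Let $Z$ be the set of low vertices of $L$ with at least $\varepsilon k/10$ huge out-neighbours. If $|Z|\le\varepsilon n/10$, then the number of edges meeting a vertex that is not low is at most
$$\left(\tfrac1{500}+\tfrac1{50}+\tfrac1{10}+\tfrac1{10}\right)\varepsilon kn\le\varepsilon kn/2.$$
Delete these edges. By Lemma 4, applied with $\varepsilon/2$, we can repeatedly cut off a nonempty set $S$ of at most $16\Lambda k/\varepsilon$ vertices from what remains, deleting fewer than $\varepsilon k|S|/2$ edges each time. This gives the conclusion.

Suppose instead that $|Z|>\varepsilon n/10$. We will embed $T$. At most $\varepsilon n/50$ vertices have $k/10$ or more medium neighbours. So there is $Z'\subseteq Z$ with $|Z'|\ge\varepsilon n/25$ such that either

- (a) every vertex of $Z'$ has at least $0.6k$ huge neighbours, or
- (b) every vertex of $Z'$ has at least $0.2k$ low neighbours.

Let $\Omega$ and $Q$ initially be the sets of huge and low vertices. Perform the following deletions for as long as possible, each affecting only the named set.

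- Delete from $\Omega$ a vertex with fewer than $\sqrt{\Lambda'}k$ neighbours in $Z'$.
- Delete from $Q$ a vertex with fewer than $\delta k$ neighbours in $Z'$.
- Delete from $Z'$ a vertex that has had at least $\varepsilon k/20$ neighbours deleted from $\Omega\cup Q$.

The first two rules destroy at most $2kn/\sqrt{\Lambda'}+\delta kn\le2\delta kn$ adjacencies with the current $Z'$. So at most $40\delta n/\varepsilon<\varepsilon n/25$ vertices leave $Z'$, and $Z'$ remains nonempty.

In case (a), each vertex of $Z'$ retains at least $0.55k\ge t$ neighbours in $\Omega$. We embed $T$ greedily with $X$ in $\Omega$ and $Y$ in $Z'$.

In case (b), each vertex of $Z'$ retains at least $\delta k$ neighbours in each of $\Omega$ and $Q$. Root $T$ and choose a residue class of depths modulo $m$ containing at most $(k+1)/m<\delta k$ vertices. Call these vertices *seeds*. They lie in one colour class. Deleting them leaves components of diameter at most $2m$ and order at most $2\Delta^m<\delta k/2$.

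Re-root $T$ at a seed and embed from the root down, one seed or one whole component at a time. Seeds go to $\Omega$, the other vertices of their colour class go to $Q$, and the other class goes to $Z'$. A seed can always be embedded, as there are fewer than $\delta k$ seeds.

To embed a component, let $U_0$ be the set of used low vertices. Obtain $U_{i+1}$ from $U_i$ by adding all low vertices with at least $\delta k/2$ neighbours in $U_i$. Then
$$|U_{2m}|\le(1+2\Lambda/\delta)^{2m}(k+1)<\sqrt{\Lambda'}k,$$
so the top vertex of the component can be placed in $Z'\setminus U_{2m}$. Place each vertex $i$ levels below it outside $U_{2m-i}$. This is possible because the image of its parent has at least $\delta k$ neighbours in the required set, and fewer than $\delta k/2$ neighbours in $U_{2m-i}$. Thus $T\subseteq G$, a contradiction. ∎

## 4. Finding a near-extremal piece

We use the regularity lemma in the following form [9]. For all $\varepsilon_1,d>0$ there is $M$ such that every sufficiently large $N$-vertex graph has at most $M$ disjoint *clusters* of equal size, covering all but $\varepsilon_1N$ vertices, with this property: after deleting at most $(d+3\varepsilon_1)N^2$ edges, every edge joins two clusters that form an $\varepsilon_1$-regular pair of density at least $d$. These pairs are the edges of the *reduced graph*.

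Let $R$ be a component of a reduced graph, with cluster size $m$. An *allocation* is a nonnegative function $f$ on ordered pairs of adjacent clusters of $R$ such that, for every cluster $U$,
$$p\sum_{U'}f(U,U')+(1-p)\sum_{U'}f(U',U)\le m.$$
If $R$ is bipartite, we also require all pairs in the support of $f$ to start on the same side. The *value* of $f$ is the sum of its values. The next lemma is a version of the connected-matching method (compare [2]).

**Lemma 6.** *Let $\varepsilon_1\ll d\ll\varepsilon\ll1$ and $m\ge k/(4M)$. If $R$ has an allocation of value at least $(1+\varepsilon)k$, then the underlying graph contains $T$.*

**Proof.** Let $\Gamma$ be $R$ itself if $R$ is bipartite, and its bipartite double cover otherwise. Then $\Gamma$ is connected and bipartite, and $f$ is a weighting of its edges, read from the first side to the second. Normalise $f$ to a probability distribution. Mix it with the uniform distribution on $E(\Gamma)$, giving the latter weight $\xi=\varepsilon/(40M)$, and call the result $\pi$.

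Root $T$ and give the root an auxiliary parent. Run the tree-indexed random walk $(w_v)$ on $\Gamma$ with edge weights $\pi$, started from a marginal of $\pi$ so that $w_v$ is on the first side for $v\in Y$. Assign each vertex of $T$ to the cluster of $w_u$, where $u$ is its parent. Adjacent vertices get adjacent clusters, and siblings get the same cluster. The expected number of vertices assigned to any cluster is at most
$$\frac{(k+1)m}{(1+\varepsilon)k}+(k+1)\xi\le(1-\varepsilon/2)m.$$

The walk is reversible and irreducible, has at most $2M$ states, and has edge weights at least $\xi/M^2$. So the covariance of the events that two vertices are assigned to a given cluster tends to zero, uniformly, as their distance in $T$ grows. For fixed $j$ and small $c$, only $o(k^2)$ pairs of vertices are within distance $j$. By Chebyshev's inequality, some outcome assigns at most $(1-\varepsilon/3)m$ vertices to every cluster. Fix this assignment.

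Set aside a *reserve* of $\lceil\varepsilon m/10\rceil$ vertices in each cluster. Cut the order of Lemma 3 into boundedly many intervals of length at most $\varepsilon_1m$. Call a vertex *special* if it is the root or its parent lies in an earlier interval. Each interval has at most $\lambda\Delta$ special vertices, so there are $o(k)$ in total.

We embed the vertices in order into their clusters, using the reserves exactly for the special vertices. At the start of an interval, the *free part* of a cluster is its set of unused non-reserve vertices. It has size at least $\varepsilon m/5$. We require the image of each vertex to have at least $d\varepsilon m/20$ neighbours in both the reserve and the free part of its children's cluster. By regularity, this excludes at most $2\varepsilon_1m$ vertices.

When a non-root vertex is embedded, the image of its parent thus offers at least $d\varepsilon m/20$ candidates. At most $\varepsilon_1m$ of them are used and at most $2\varepsilon_1m$ are excluded. So the embedding succeeds. ∎

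**Proposition 7.** *Let $\eta>0$, let $G$ be $T$-free, and let $L,H\subseteq V(G)$ satisfy*
$$|L|>r|H|+0.9r|L\setminus H|.$$
*Suppose each $v\in L$ has a set $N^+(v)$ of $k$ neighbours, at most $\sqrt k$ of which lie outside $H$. Then there is a set $V_0$ such that, with $A_0=L\cap V_0$,*
$$|V_0|\le(1+\eta)k,\qquad|A_0|\ge t-\eta k,\qquad|N^+(a)\cap V_0|\ge(1-\eta)k\quad\text{for all }a\in A_0.$$

**Proof.** Take $\varepsilon\ll\eta,\rho$, and put $k'=(1+\varepsilon)k$ and $n=|L\cup H|$. Consider the graph on $L\cup H$ formed by the edges $vy$ with $v\in L$ and $y\in N^+(v)\cap H$. Apply Lemma 5 with parameter $\varepsilon^3/8$. Then apply the regularity lemma, with sufficiently small $\varepsilon_1\ll d$, to each component of order at least $k/2$. In total at most $\varepsilon^3kn/4$ edges are deleted, and all clusters have size at least $k/(4M)$.

Call $v\in L$ *good* if it retains at least $(1-\varepsilon)k$ edges to $N^+(v)\cap H$, and *bad* otherwise. At most $\varepsilon^2n$ vertices are bad, and every good vertex lies in a cluster.

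Give each vertex of $H$ weight $2\varepsilon-r$ and each other vertex weight $2\varepsilon-0.9r$. Add $1$ for a good vertex and subtract $1/\varepsilon$ for a bad one. The total weight is positive, and vertices outside the clusters have negative weight. So some component $R$ of one of the reduced graphs has clusters whose union $S$ has positive weight. Let $L_1$ and $L_2$ be the sets of good and bad vertices in $S$. Then
$$|L_1|>(r-2\varepsilon)|S\cap H|+0.8r|S\setminus H|+|L_2|/\varepsilon.\tag{1}$$
In particular $L_1\neq\emptyset$. Hence $|S\cap H|\ge(1-\varepsilon)k$ and $|L_1|\ge t-O(\varepsilon k)$.

If $|L_1|<pk'$, then (1) gives $|S|\le(1+O(\varepsilon))k$ and $|L_2|\le\varepsilon k$, and we take $V_0=S\setminus L_2$. So assume $|L_1|\ge pk'$.

Let $\mathcal L$ be the set of clusters meeting $L_1$. Write $\|\mathcal J\|$ for the number of vertices in a set $\mathcal J$ of clusters. Then $\|\mathcal L\|\ge pk'$, and $\|N_R(U)\|\ge(1-\varepsilon)k$ for all $U\in\mathcal L$. By Lemma 6, no allocation has value $k'$ or more.

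*The graph $R$ is not bipartite.* Suppose it has sides $R_1,R_2$, and put $\mathcal L_i=\mathcal L\cap R_i$. To *spread* a weight from $\mathcal J$ to $\mathcal K$ means to divide it equally among the clusters of $\mathcal J$, and then divide each share equally among that cluster's edges to $\mathcal K$.

If $\|\mathcal L_i\|\ge pk'$, then spreading $k'$ from $\mathcal L_i$ to $R_{3-i}$ gives an allocation, since $(1-p)k'\le(1-\varepsilon)k$. So $\|\mathcal L_i\|<pk'$ for both $i$, and both sets $\mathcal L_i$ are nonempty. Each side therefore contains at least $(1-\varepsilon)k$ vertices of $H$. Now (1) gives $\|\mathcal L_i\|\ge(p-O(\varepsilon))k$ for both $i$. Also $\|N_R(U)\setminus\mathcal L\|\ge(1-p-2\varepsilon)k$ for $U\in\mathcal L$.

Spread the weight
$$\min\left\{\frac{\|\mathcal L_1\|}{p},\ \frac{(1-p-2\varepsilon)k}{1-p}\right\}=(1-O(\varepsilon))k$$
from $\mathcal L_1$ to $R_2\setminus\mathcal L$, and spread $pk/2$ from $\mathcal L_2$ to $R_1\setminus\mathcal L$. Orient all pairs from $R_1$ to $R_2$. The four sets involved are disjoint, and the bounds above show that no cluster is overloaded. This is an allocation of value greater than $k'$, a contradiction.

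*Applying Hall's theorem.* We try to construct an allocation in which each $U\in\mathcal L$ sends total weight $k'm/\|\mathcal L\|$. Sending this weight uses a fraction $pk'/\|\mathcal L\|\le1$ of the capacity of $U$. The attempt must fail. By the supply–demand form of Hall's theorem, there is a nonempty $\mathcal J\subseteq\mathcal L$ such that $\mathcal N=N_R(\mathcal J)$ satisfies
$$(1-\varepsilon)k\le\|\mathcal N\|<k'\left(p\frac{\|\mathcal N\cap\mathcal L\|}{\|\mathcal L\|}+(1-p)\frac{\|\mathcal J\|}{\|\mathcal L\|}\right).$$
So $\|\mathcal N\|<k'$, and both fractions are $1-O(\varepsilon)$. Hence $\|\mathcal L\|\le2k$ and $\|\mathcal L\setminus(\mathcal J\cap\mathcal N)\|=O(\varepsilon k)$. By (1), $|L_2|\le2\varepsilon k$.

Obtain $V_0$ from $\bigcup\mathcal N$ by deleting $L_2$ and $L_1\setminus\bigcup\mathcal J$. Only $O(\varepsilon k)$ vertices are deleted. The set $A_0$ contains all but $O(\varepsilon k)$ vertices of $L_1$, and each $a\in A_0$ has $|N^+(a)\cap\bigcup\mathcal N|\ge(1-\varepsilon)k$. So $V_0$ is as required. ∎

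## 5. Filling a block

Fix $\beta\ll\rho$. A *block* is a pair $(A,B)$ of disjoint vertex sets in a graph $G$ such that, with $V=A\cup B$:

- $|A|\ge\rho k/2$ and $0.9k\le|V|\le1.1k$;
- every vertex of $V$ has at most $2\beta k$ non-neighbours in $A$;
- every vertex of $A$ has at most $2\beta k$ non-neighbours in $V$.

The following lemma uses the random greedy method of the blow-up lemma [8].

**Lemma 8.** *Let $(A,B)$ be a block. Let $F$ be a forest with $|F|\le|V|$ and $\Delta(F)\le k^{0.01}$, and let $C$ be a vertex cover of $F$ with $|C|\le\min\{|A|,0.55k\}$. Let $P\subseteq V(F)$ have no two vertices within distance two, and suppose $\sum_{v\in P}(1+d_F(v))\le\beta k$. Then every injection of $P$ that sends $P\cap C$ into $A$ and $P\setminus C$ into $B$ extends to an embedding of $F$ in $G[V]$ that sends $C$ into $A$.*

**Proof.** If $|A|>0.6k$, move unused vertices from $A$ to $B$ until $|A|=\lfloor0.6k\rfloor$. Now $|A|,|B|\ge\rho k/2$. Add isolated vertices to $F$, and enlarge $C$ by vertices outside $P$, so that $|F|=|V|$ and $|C|=|A|$. We will map $C$ onto $A$ and its complement onto $B$.

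The degree sum of $F$ is at most $2.2k$. So $C$ and its complement each contain at least $\rho k/4$ vertices of degree at most $10/\rho$ outside $P\cup N_F(P)$. Among these, greedily choose an independent set $I$ with $b=\lfloor\rho^2k/100\rfloor$ vertices in $C$ and $b$ outside $C$.

Order $F-P-I$ so that each vertex has at most one earlier neighbour in this forest. Each also has at most one neighbour in $P$. Map these vertices in turn, each to a uniformly random unused vertex on the correct side that is adjacent to the images of its embedded neighbours. Since $C$ is a cover, there are always at least $b-4\beta k\ge b/2$ choices.

Call $z\in V$ *unsuitable* for a vertex $w\in I$ of the corresponding side if $z$ is not adjacent to the image of some neighbour of $w$. For each $w$, at most $20\beta k/\rho\le b/2$ vertices are unsuitable.

Now fix $z$. The number of $w$ for which $z$ is unsuitable is at most $\sum d_F(u)$, summed over those $u\notin P\cup I$ that are mapped to non-neighbours of $z$. If $z\in B$, only vertices $u\in C$ need be counted. Each $u$ contributes with conditional probability at most $4\beta k/b$. We have $2.2k\cdot4\beta k/b\le b/4$ and $\sum_ud_F(u)^2\le3k^{1.01}$. By Azuma's inequality and a union bound, with positive probability the sum is at most $b/2$ for every $z$.

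On each side, the suitable pairs between the $b$ vertices of $I$ and the $b$ unused vertices now form a bipartite graph of minimum degree at least $b/2$. Perfect matchings in these two graphs complete the embedding. ∎

## 6. Proof of Theorem 1

Suppose that $G$ is $T$-free and has more than $r|G|$ large vertices. Choose $\eta\ll\gamma\ll\beta\ll\rho$, and put
$$\theta=\sqrt\eta,\qquad\alpha=\rho/100,\qquad D=k^{0.1}.$$
Let $W$ be the largest, possibly empty, vertex set in which every vertex has at least $\alpha k$ neighbours within the set.

### 6.1 A minimal set of large vertices

For each large vertex $v$, fix a set $N^+(v)$ of exactly $k$ neighbours, its *out-neighbours*. For a set $L$ of large vertices and any vertex $y$, define
$$d_L(y)=|\{v\in L:y\in N^+(v)\}|,\qquad h_L(y)=\min\{1,d_L(y)/D\}.$$
Let $j_L(y)=1$ if $y\in L$, or if $y\notin W$ and $d_L(y)\ge1$. Otherwise let $j_L(y)=0$. The *cost* of $y$ is
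$$\kappa_L(y)=r\bigl(0.1\,h_L(y)+0.9\max\{h_L(y),j_L(y)\}\bigr)\le r.$$
For $L'\subseteq L$ we have
$$\kappa_L(y)-\kappa_{L'}(y)\ge0.1r\bigl(h_L(y)-h_{L'}(y)\bigr)\ge0.\tag{2}$$

The set of all large vertices satisfies $|L|>\sum_y\kappa_L(y)$, and the empty set does not. From now on, let $L$ be an inclusion-minimal set satisfying this inequality. Then
$$|L\setminus L'|>\sum_y\bigl(\kappa_L(y)-\kappa_{L'}(y)\bigr)\qquad\text{for all }L'\subsetneq L.\tag{3}$$

Let $H=\{y:d_L(y)>D\}$. By (2) and (3) with $L'=L\setminus\{v\}$, each $v\in L$ has fewer than $10D/r\le\sqrt k$ out-neighbours outside $H$. The cost is $r$ on $H$ and at least $0.9r$ on $L$. So Proposition 7 applies, and gives sets $V_0$ and $A_0=L\cap V_0$.

### 6.2 The block and its outside

We add the periphery of $V_0$ and discard its atypical vertices. Put
$$A=\{v\in L:|N^+(v)\cap V_0|\ge(1-\beta)k\},\qquad B=\{y\notin L:d_{A_0}(y)\ge(1-\beta)|A_0|\}.$$
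For $a\in A_0$ we have $|N^+(a)\setminus V_0|\le\eta k$ and $|V_0\setminus N^+(a)|\le2\eta k$. Double counting gives
$$|B\setminus V_0|\le2\eta k,\qquad|V_0\setminus(A_0\cup B)|\le2\eta k/\beta.$$
Hence $(A',B)$ is a block whenever $A_0\subseteq A'\subseteq A$ and $|A'\setminus A_0|\le\lceil\theta k\rceil$. If equality were possible, we would have $|A'|\ge t$ and $|A'\cup B|\ge k+1$, and Lemma 8 would embed $T$. So $(A,B)$ is itself a block. Writing $V=A\cup B$ and $s=k+1-|V|$, we have
$$t-|A|\le\theta k,\qquad s\le\theta k,\qquad|V\setminus V_0|\le2\theta k.\tag{4}$$

Choose $L^*\subseteq L\setminus A$, possibly empty, to maximise
$$|L^*|-\frac\beta2\sum_{y\notin V}\kappa_{L^*}(y).$$
Put $g(y)=\kappa_L(y)-\kappa_{L^*}(y)\ge0$ and $Z=L\setminus(A\cup L^*)$. Comparing $L^*$ with $L\setminus A$ gives $2|Z|\le\beta\sum_{y\notin V}g(y)$. By (3), $|A|+|Z|>\sum_yg(y)$. Together these give the key inequality
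$$|A|>\sum_{y\in V}g(y)+(1-\beta)\sum_{y\notin V}g(y)+|Z|.\tag{5}$$
Comparing $L^*$ with $L^*\setminus U$ and using (2) gives, for every vertex set $U$,
$$\sum_{y\notin V}\bigl(h_{L^*}(y)-h_{L^*\setminus U}(y)\bigr)\le K|U|,\qquad\text{where }K=\frac{20}{\beta r}.\tag{6}$$

Define
$$H^*=\{y\notin V:d_{L^*}(y)\ge D/2\},\qquad Q=L^*\cup H^*.$$
The set $Q$ is disjoint from $V$. The first claim shows that a branch of $T$ which reaches $Q$ can be continued there.

**Claim 1.** *Let $E$ be a rooted forest of maximum degree at most $\Delta$, with at most $\Delta$ roots. Suppose it is properly coloured red and blue, with at most $4\sqrt\gamma k$ red vertices. Let $y_0\in V(G)$. Place the roots injectively, avoiding $y_0$, with red roots in $L^*$ and blue roots in $H^*$. Then this placement extends to an embedding in $Q\setminus\{y_0\}$ of all of $E$ except its childless blue non-roots, with all red vertices in $L^*$.*

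**Proof.** First embed the children of the blue roots in $L^*$. This is possible since $D/2>\Delta^2+\Delta+1$. From then on, we embed each blue vertex together with all its children.

Suppose the next blue vertex has its parent at $z\in L^*$. Let $U$ consist of $y_0$ and the used vertices, so $|U|\le9\sqrt\gamma k$. Since $z\notin A$, (4) shows that $z$ has at least $\beta k/2$ out-neighbours $y\notin V$. By (6) applied to $\{z\}$, at most $KD$ of them have $d_{L^*}(y)\le D$. By (6) applied to $U$, at most $2K|U|$ of the others have $d_{L^*\setminus U}(y)<D/2$.

Since $KD+(2K+1)|U|<\beta k/2$, some out-neighbour $y\notin V\cup U$ has at least $D/2$ neighbours counted by $d_{L^*\setminus U}(y)$. In particular $y\in H^*$. Map the blue vertex to $y$ and its children to these neighbours. ∎

### 6.3 Bounding the shortfall of the block

A *gate* is a vertex with at least $\alpha k$ neighbours in $A$. Every vertex of $V$ is a gate. Hence $V\subseteq W$, and so every gate lies in $W$. Let $\mu$ be the largest number of neighbours that a gate has in $Q$.

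**Claim 2.** $t-|A|\le\mu k^{0.91}$.

**Proof.** Let $u(y)$ be the proportion of vertices $a\in A_0$ with $y\in N^+(a)\cup\{a\}$. Then $\sum_yu(y)=k+1$ and $\sum_{y\in Q}u(y)\le\mu$. A gate $y\notin Q$ has $j_{L^*}(y)=0$, so $\kappa_{L^*}(y)\le r\mu/D$. We bound the contribution of each $y\notin Q$ to the right side of (5).

- Suppose $y\in V$. Either $d_L(y)\ge D$, or $y\in A$ and $u(y)<0.9$. In both cases $\kappa_L(y)\ge ru(y)$. So $y$ contributes at least $ru(y)-r\mu/D$.
- Suppose $y\in Z$. Then $y$ contributes at least $1\ge ru(y)$.
- Suppose $y\notin V\cup Z$ and $d_{A_0}(y)\ge\alpha k$. Then $y$ is a gate and $\kappa_L(y)=r$. Since $y\notin L\cup B$, we have $u(y)<1-\beta$. So $y$ contributes at least $ru(y)-r\mu/D$.
- Suppose $y\notin V\cup Z$ and $d_{A_0}(y)<\alpha k$. Then $u(y)\le0.02$, and $d_{L^*}(y)<D/2$ because $y\notin H^*$. By (2), $g(y)\ge0.1r\min\{1/2,d_{A_0}(y)/D\}\ge2ru(y)$. So $y$ contributes at least $ru(y)$.

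The first and third cases concern at most $|V|+|A_0|/\alpha=O(k)$ vertices. Therefore
$$|A|>r(k+1-\mu)-O(\mu k/D)=t-1-O(\mu k^{0.9}).$$
This proves the claim if $\mu\ge1$. If $\mu=0$, it gives $|A|>t-1$, so $|A|\ge t$. ∎

An *ear* is a three-vertex path whose centre lies outside $V\cup Q$ and whose ends lie both in $A$ or both in $B$. Choose a family of $e$ disjoint ears, with $e$ as large as possible subject to $e\le\max\{s,0\}$.

Call $a\in A$ *free* if it lies on no chosen ear. At least $|A|-2\theta k$ vertices are free. For free $a$, let $S_a$ be the set of out-neighbours of $a$ that lie outside $V\cup Q$ and are not centres of chosen ears. Since $a$ has at least $k-(|V|-1)=s$ out-neighbours outside $V$, we have $|S_a|\ge s-e-\mu$. If $e<s$, then the sets $S_a$ are pairwise disjoint, by the maximality of $e$.

**Claim 3.** $s-e\le\mu+k^{0.2}$.

**Proof.** We may assume $e<s$. By (2), every $y\in S_a$ has $g(y)\ge0.1r/D$. So (5) gives
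$$|A|>(1-\beta)(|A|-2\theta k)(s-e-\mu)\cdot0.1r/D.$$
Thus $s-e-\mu\le O(D)$. ∎

### 6.4 Completing an embedding

Let $x\in V(T)$, let $E$ be a nonempty union of components of $T-x$, and put $N=N_T(x)\setminus E$. An *exit* is an embedding $\psi$ of $T[E\cup\{x\}\cup N]$, possibly omitting some leaves of $T$ in $E$, such that:

- the neighbour of each omitted leaf is mapped to a large vertex;
- $\psi(N)\subseteq A$;
- no vertex of $E$ is mapped into $V$ or to the centre of a chosen ear;
- its *weight* $\omega=|E\cap X|$ is at most $4\sqrt\gamma k$.

Let $\ell$ be the number of leaves of $T$.

**Claim 4.** *Each of the following implies $T\subseteq G$.*

1. *There is an exit of weight $\omega\ge\max\{t-|A|,\,s-e,\,0\}+3\Delta$.*
2. *$|A|\ge t$ and $e+\ell\ge s$.*

**Proof.** Let $C_T$ consist of the non-leaves in $X$ and the neighbours of all leaves. This is a vertex cover of $T$. Each of its vertices in $Y$ is the neighbour of a leaf in $X$, so $|C_T|\le t$.

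Consider statement 1. Remove $\psi(x)$ from the block if it lies there. Discard the at most $\Delta$ chosen ears that meet $\psi(N\cup\{x\})$. If $\ell\ge2\theta k$, discard all the ears.

If $\ell<2\theta k$, we place the remaining ears as follows. The vertices of $T$ of degree other than two have total degree at most $4\ell$, and $|E|\le2\omega+\ell$. So all but $10\sqrt\gamma k$ vertices of $T$ are at distance more than ten from those vertices and from $E\cup\{x\}$. Among them, greedily choose one *ear vertex* for each ear, with pairwise distances more than ten. Choose it in $Y$ if the ends of the ear lie in $A$, and in $X$ otherwise. Map each ear vertex and its two neighbours onto the ear. The neighbours mapped into $A$ lie in $C_T$, and those mapped into $B$ do not.

Obtain $F$ from $T$ by deleting $x$, $E$, the ear vertices, and all leaves of $T$ outside $N$. Let $C=(C_T\cup N)\cap V(F)$. Counting as for $C_T$, we get
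$$|C|\le t-\omega+\Delta\le\min\{|A|-1,\,t\}.$$
If $\ell\ge2\theta k$, then $|F|\le k+1-(\ell-\Delta)$. Otherwise $|F|\le k-\omega-(e-\Delta)$. In both cases $|F|\le|V|-1$.

Let $P$ consist of $N$ and the neighbours of the ear vertices. No two vertices of $P$ are within distance two in $F$, and $\sum_{v\in P}(1+d_F(v))\le\Delta^2+4\theta k\le\beta k$. By Lemma 8, the placement of $P$ extends to an embedding of $F$ in the block with $C$ in $A$. Only leaves of $T$ remain unembedded. Their neighbours are mapped to large vertices, so we can add them.

For statement 2, use the same construction without $x$, $E$ and $N$. Then $|C|\le t\le|A|$. Also $|F|=k+1-\ell$ if $\ell\ge2\theta k$, and $|F|=k+1-\ell-e$ otherwise. In both cases $|F|\le|V|$, and Lemma 8 applies. ∎

### 6.5 Finding an exit

Root $T$ arbitrarily and put $w(v)=|X\cap T(v)|$. Walk down from the root, always moving to a child that maximises $w$. While $w\ge2$, each step decreases $w$ by a factor of at most $2\Delta$. So there are adjacent non-root vertices $u_1,u_2$ with
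$$k^{0.95}\le w(u_i)\le4\Delta^2k^{0.95}\le k^{0.98}\qquad(i=1,2).\tag{7}$$

**Case 1: $\mu\ge2\Delta$.** Some gate $y_0$ has $\Delta$ neighbours in $L^*$ or $\Delta$ neighbours in $H^*$. Call red the *required colour* in the first case, and blue in the second.

We find $x$ and $E$ with $\gamma k\le|E\cap X|\le4\sqrt\gamma k$, together with a proper colouring of $E$ in which at most $4\sqrt\gamma k$ vertices are red and the neighbours of $x$ have the required colour. Take a lowest vertex $v$ with $w(v)\ge\gamma k+1$.

If $w(v)\le\sqrt\gamma k+1$, then $v$ is not the root. Colour $X$ red. We may take $x=v$ and $E=T(v)-v$, or take $x$ to be the parent of $v$ and $E=T(v)$. One of these choices gives the required colour.

If $w(v)>\sqrt\gamma k+1$, take $x=v$. Add the subtrees of its children to $E$, in decreasing order of their proportion of vertices in $X$, until $|E\cap X|\ge\gamma k$. Then $|E\cap X|\le3\gamma k$, and at least a $\sqrt\gamma$ proportion of $E$ lies in $X$. So $|E|\le3\sqrt\gamma k$, and we can give the neighbours of $x$ either colour.

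Map $x$ to $y_0$. Map its neighbours in $E$ to the given neighbours of $y_0$, and its other neighbours to neighbours of $y_0$ in $A$. Claim 1 extends this to an exit of weight at least $\gamma k$. By (4) and Claim 4, $T\subseteq G$.

**Case 2: $1\le\mu<2\Delta$.** Some gate $y_0$ has a neighbour $z\in Q$. Colour $X$ red. Choose $u\in\{u_1,u_2\}$ to be red if $z\in L^*$ and blue otherwise. Let $E=T(u)$ and let $x$ be the parent of $u$. Map $x$ to $y_0$, $u$ to $z$, and the other neighbours of $x$ to neighbours of $y_0$ in $A$.

Claim 1 gives an exit of weight at least $k^{0.95}$. By Claims 2 and 3, both $t-|A|$ and $s-e$ are at most $2k^{0.92}$. So $T\subseteq G$ by Claim 4.

**Case 3: $\mu=0$.** Claim 2 gives $|A|\ge t$. By Claims 3 and 4, we may assume
$$2\le\ell<s-e\le k^{0.2}.$$
Since $|Y|\le t+\ell$, we have $r>0.49$. The sets $S_a$ are disjoint, and each has at least three elements.

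Suppose that every $y\in\bigcup_aS_a$ lies outside $W$ and has $d_{L^*}(y)=0$. Each such $y$ has $\kappa_{L^*}(y)=0$ and $j_L(y)=1$, so $g(y)\ge0.9r$. Then (5) gives
$$|A|>(1-\beta)\cdot3(|A|-2\theta k)\cdot0.9\cdot0.49>|A|,$$
which is absurd. So for some free $a$ there is $y_0\in S_a$ that lies in $W$ or has a neighbour in $L^*$.

By (7), $k^{0.95}\le|T(u_1)|\le2k^{0.98}+\ell\le k^{0.99}$. This subtree has at most $\ell$ childless vertices, so it contains a downward path with at least $k^{0.75}$ vertices. Fewer than $\ell$ vertices of $T$ have degree at least three. So among the first $2\ell+2$ vertices of this path there is a vertex $x\in Y$ of degree two. Put $E=T(x)-x$. Then $k^{0.7}\le|E\cap X|\le|E|\le k^{0.99}$. Map $x$ to $y_0$ and its parent to $a$.

If $y_0$ has a neighbour in $L^*$, map the child of $x$ to it and apply Claim 1 with $X$ red.

Otherwise $y_0\in W$. Let $W'$ be $W$ with $V$ and the centres of the chosen ears removed, so $y_0\in W'$. A vertex of $W'\cap Q$ has no neighbour in $V$, because $\mu=0$. A vertex of $W'\setminus Q$ has at most $2e+2$ neighbours in $V$, by the maximality of $e$. So $G[W']$ has minimum degree at least $\alpha k-3e-2>|E|$, and we embed $E$ greedily in $W'$, starting from $y_0$.

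In either case we have an exit of weight at least $k^{0.7}$, and Claim 4 gives $T\subseteq G$.

All three cases contradict the assumption that $G$ is $T$-free. This proves Theorem 1. ∎
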